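# The purification time of an exactly solvable monitored Majorana chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a nearest-neighbour monitored circuit of free Majorana fermions, with independent random gates and outcomes drawn by Born's rule, and compute its Lyapunov spectrum exactly at every size. On $n$ sites its purification time is asymptotic to an explicit constant times $n\log n$. This proves, for one family of gate laws, the superlinear purification predicted by the $SO(N)$ sigma model in the limit $N\to1$. The gate law is chosen so that a local move preserves independence, following the idea behind the Gamma-disordered Aztec diamond of Duits and Van Peski. To accommodate Born's rule, we use this move to build a stationary measure with values in density matrices.

## 1. Introduction

This paper studies one monitored quantum circuit and establishes two things about it.

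1. It retains memory of its initial state for a time of order $n\log n$, longer than the time of order $n$ expected at a conformal critical point.
2. It is exactly solvable, although the measurement outcomes are not independent.

Let $n=2M\ge4$. Let $\gamma_i$, $i\in\mathbb Z/n$, be anticommuting Hermitian operators on $\mathbb C^{2^M}$ with $\gamma_i^2=1$. The parity operator $i^M\gamma_1\cdots\gamma_n$ splits this space into two sectors $\mathcal S_\pm$. For complex $\phi$ put
$$K_i(\phi)=\exp\big(\tfrac\phi2\gamma_i\gamma_{i+1}\big).$$
Then $K_i^\dagger K_i=K_iK_i^\dagger=\cosh(\operatorname{Im}\phi)+i\gamma_i\gamma_{i+1}\sinh(\operatorname{Im}\phi)$.

**Definition 1.1.** Fix $0<\theta<\frac12$. Let $\nu$ be the measure on $\mathbb C/2\pi\mathbb Z$ with density proportional to $|\sin\phi|^{2\theta-2}$, normalized so that
$$\int K_i(\phi)^\dagger K_i(\phi)\,\nu(d\phi)=1.\tag{1.1}$$
Layer $t$ of the circuit consists of the gates $K_i$ with $i\equiv t\pmod 2$, each with its own angle. Write $\mathbf K_t$ for the product of the first $t$ layers. From an initial state $\rho$, the *record* of angles has law $\operatorname{Tr}(\mathbf K_t\rho\mathbf K_t^\dagger)\prod\nu(d\phi)$. The state $\rho_t$ is $\mathbf K_t\rho\mathbf K_t^\dagger$ divided by its trace.

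Each gate is thus a unitary rotation by $\operatorname{Re}\phi$ combined with a weak measurement of $i\gamma_i\gamma_{i+1}$ of strength $|\operatorname{Im}\phi|$. The rotations and strengths are i.i.d. The outcome is the sign of $\operatorname{Im}\phi$, and it is drawn by Born's rule.

### 1.1. History and physical motivation

Measurements compete with unitary dynamics and can drive phase transitions [LCF, SRN]. Gullans and Huse [GH] proposed to distinguish the phases by the time needed to purify a maximally mixed state. Free fermions purify in polynomial time [FHH], but in a local chain the correct order is a delicate question.

Jian, Bauer, Keselman and Ludwig [JBKL] related Gaussian circuits with independent gates to disordered superconductors of class DIII. Fava, Piroli, Swann, Bernard and Nahum [FPSBN] argued that Born's rule changes the universality class, to the $N\to1$ limit of the $SO(N)$ sigma model. They predicted a phase whose stiffness grows logarithmically with scale, with entanglement entropy $\frac1{48}\log^2n$.

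The corresponding purification time is of order $n\log n$. It was observed numerically by Lóio, De Luca, De Nardis and Turkeshi [LDDT], and in loop models for projective measurements by Klocke and Buchhold [KB].

The rigorous theory of Lyapunov exponents for quantum trajectories [BFPP] does not address the dependence on $n$. Exact spectra are known for monitored random-matrix models without spatial structure [BSC]. The closest exact result for localization is Grabsch's solution of a multichannel wire [Gr], where Born's rule plays no role. We know of no proof of the $n\log n$ law for a local circuit.

### 1.2. The purification time

Let $S$ be the von Neumann entropy, and let $S_{1/2}(\rho)=2\log\operatorname{Tr}\sqrt\rho$.

**Theorem 1.2.** Start from the maximally mixed state on $\mathcal S_+$. There is a deterministic $T_n$ such that $t^{-1}\log S(\rho_t)\to-1/T_n$ almost surely, and
$$T_n=(1+o(1))\,\frac{n\log n}{8\pi\tan\pi\theta}\qquad(n\to\infty).$$
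Moreover, for every $n$ and every even $t$,
$$\mathbb E\,S_{1/2}(\rho_t)\ge\log\big(1+e^{-t/(2T_n)}\big).$$

The last bound does not involve a long-time limit. It shows that the mean Rényi entropy is still of order one at times of order $n\log n$.

### 1.3. The Lyapunov spectrum

The singular values of $\mathbf K_t$ are $\exp\big(\frac12\sum_j\pm x_j(t)\big)$, where $0\le x_0\le\dots\le x_{M-1}$. The limits $\lambda_j=\lim x_j(t)/t$ exist and are deterministic (Section 2). Define
$$W(x)=\frac{\Gamma(x+\frac14+\frac\theta2)\,\Gamma(x+\frac14-\frac\theta2)}{\Gamma(x+\frac34+\frac\theta2)\,\Gamma(x+\frac34-\frac\theta2)}.$$
For $0\le l\le M-1$ let
$$\mathfrak h_l=\min_P\ \sum_{m\in\mathbb Z}(-1)^m\int_{\mathbb R}\big|P(\tfrac m2+is)\big|^2\,\big|W(\tfrac{|m|}2+is)\big|^n\,ds,\tag{1.2}$$
the minimum being over monic polynomials of degree $l$. Despite the signs, this quadratic form is positive definite; see (5.1).

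**Theorem 1.3.** For every even $n\ge4$ and $0\le j\le M-1$,
$$\lambda_j=\frac1n\,\partial_\theta\log\mathfrak h_{M-1-j}.$$

**Theorem 1.4.** For fixed $j\ge0$ and fixed $\theta$, as $n\to\infty$,
$$\lambda_j=(1+o(1))\,\frac{\pi(2j+1)\tan\pi\theta}{n\log n}.$$

**Remark 1.5.** The circuit is isotropic in space and time at $\theta=\frac14$. There, summing the entropy of a mode over the ladder in Theorem 1.4 gives $\frac{\pi}{24}\frac nt\log n$. The usual conformal heuristic turns this into the coefficient $\frac1{48}$ of [FPSBN]. This is only a consistency check. We do not prove the $\log^2n$ entanglement law, nor stability under changes of the gate law.

### 1.4. Outline of the proofs and rest of the paper

Duits and Van Peski [DVP] ask which independent dimer weights remain independent under urban renewal. Lukacs' theorem singles out Gamma weights, and whole columns of the graph can then be moved past one another. We apply this idea to the star–triangle move for complex rotations, for which $\nu$ plays the role of the Gamma law.

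Born's rule makes the record dependent, so a product measure cannot be stationary. We instead wrap $k$ auxiliary Majorana lines around the ring and slide each gate through them, after which (1.1) removes it. This produces a stationary measure on $k$-planes with values in density matrices (Section 3). Related scalar constructions for polymers appear in [BLD, CGS].

Section 4 computes the mass of this measure and proves Theorem 1.3. Section 5 proves Theorem 1.4, and Section 6 proves Theorem 1.2.

## 2. Preliminaries on records and Lyapunov exponents

For a complex special orthogonal matrix $O$, we write $\hat O$ for either of its two lifts to the even Clifford algebra. Thus $\hat Oe_a\hat O^{-1}=\sum_bO_{ba}e_b$ on generators, and $\hat O^{-1}$ is obtained by reversing all products. The gate $K_i(\phi)$ lifts the rotation
$$R(\phi)=\begin{pmatrix}\cos\phi&\sin\phi\\-\sin\phi&\cos\phi\end{pmatrix}$$
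of coordinates $i,i+1$. The product $R_t$ of these rotations has singular values $e^{\pm x_j(t)}$. We write $\operatorname{tr}$ for the normalized trace on a Clifford algebra.

Let $\mathbb P_\pm$ be the law of the record for the maximally mixed state on $\mathcal S_\pm$.

**Lemma 2.1.** The laws $\mathbb P_\pm$ are invariant and ergodic under the shift by two layers. The record law of any initial state is absolutely continuous with respect to $\mathbb P_++\mathbb P_-$.

*Proof.* The map $x\mapsto\int K_ixK_i^\dagger\,d\nu$ fixes Majorana monomials that commute with $\gamma_i\gamma_{i+1}$. It kills the other monomials, because $\nu$ is invariant under $\phi\mapsto\phi+\pi$. So two averaged layers send every state on $\mathcal S_\pm$ to the maximally mixed one. The record is therefore stationary and finitely dependent. The last claim follows from $\rho\le1$. ∎

We shall need a twisted version of $R_t$. For $z\in\mathbb C^*$, let the rotations act periodically on sequences $(\psi_i)_{i\in\mathbb Z}$ with $\psi_{i+n}=z\psi_i$. This gives a matrix $R_t(z)$ that is holomorphic in $z$, with $R_t(1)=R_t$. The law of the record is not changed. By Lemma 2.1 and Kingman's theorem, the limit
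$$F_k(z)=\lim_{t\to\infty}t^{-1}\log\|\textstyle\bigwedge^kR_t(z)\|$$
exists and is deterministic. It is the same under $\mathbb P_+$ and $\mathbb P_-$, since conjugation by $\gamma_1$ exchanges these laws and conjugates $R_t(z)$ by a sign matrix. We have
$$F_k(1)=\lambda_{M-1}+\dots+\lambda_{M-k}\qquad(1\le k\le M).$$
Finally, $F_k$ is subharmonic in $z$. Indeed, it is the decreasing limit of $t^{-1}\mathbb E\log\|\bigwedge^kR_t(z)\|$ along $t=2^r$.

## 3. The local move and a matrix-valued stationary measure

### 3.1. The measure

Fix $1\le k\le M$ and $z^2\ne1$, and put $G=GL_k(\mathbb C)$. Consider column vectors $\psi_i\in\mathbb C^k$ with $\psi_{i+n}=z\psi_i$. Modulo $G$, such a sequence is a $k$-plane $V$ of twisted scalar sequences. There are unique symmetric matrices with
$$\Omega_i=\Omega_{i-1}+\psi_i\psi_i^T,\qquad\Omega_{i+n}=z^2\Omega_i.$$
They are invertible for almost every $\psi$. Set $D_i=\det\Omega_i$ and $y_i=D_i/D_{i-1}$, and define
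$$\Sigma=\sum_{i=1}^n(-1)^i\log|y_i|,\qquad\mu_\theta=e^{\theta\Sigma/2}\prod_{i=1}^n\frac{d\psi_i}{|D_{i-1}|}.$$
Each factor is $G$-invariant, and any window of $n$ consecutive indices gives the same measure. We regard $\mu_\theta$ as a measure on the Grassmannian.

Choose *frames* $g_i\in G$ with $g_ig_i^T=\Omega_i$ and $g_{i+n}=zg_i$. There is a unique $O_i\in SO(k+1,\mathbb C)$ with
$$[\,g_{i-1},\psi_i\,]\,O_i=[\,g_i,0\,].\tag{3.1}$$
Adjoin Majorana generators $\eta_1,\dots,\eta_k$, and lift $O_i$ using $\eta_1,\dots,\eta_k,\gamma_i$. In the product $\mathcal V=\hat O_1\cdots\hat O_n$, the monomials containing every $\eta_a$ sum to $\eta_1\cdots\eta_k\mathcal T$, where $\mathcal T$ involves only the $\gamma_i$. Define
$$\varrho=\mathcal T\mathcal T^\dagger\ge0.$$

**Lemma 3.1.** The operator $\varrho$ depends only on $V$. It does not depend on the frames or on the window of indices.

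*Proof.* A monomial of $\hat O_1$ and a monomial of $\hat O_2\cdots\hat O_n$ contribute to $\mathcal T$ only if they contain complementary sets of $\eta$'s. They are then even monomials in disjoint generators, so they commute. This allows the window to be shifted.

Replacing an interior frame $g_i$ by $g_ih$, with $h$ orthogonal, multiplies $\mathcal T$ on the right by $\pm1$ or $\pm\gamma_i\gamma_{i+1}$. This does not change $\varrho$. The action of $G$ does not change any $O_i$. ∎

### 3.2. The local move

**Lemma 3.2.** Let $\psi'$ be obtained from $\psi$ by applying $R(\phi)$ to coordinates $i,i+1$, and mark with a prime the quantities attached to $\psi'$. Then $D'_l=D_l$ for $l\not\equiv i\pmod n$. For fixed generic $\psi'$ there is an angle $\phi'$, with $\tan\phi'$ a Möbius function of $\tan\phi$, such that
$$K_i(\phi)\,\mathcal T=\pm\,\mathcal T'K_i(\phi')\tag{3.2}$$
and
$$\frac{|y_{i+1}/y_i|^{\theta/2}}{|y_i|}\,|\sin\phi|^{2\theta-2}\,d^2\phi=\frac{|y'_i/y'_{i+1}|^{\theta/2}}{|y'_i|}\,|\sin\phi'|^{2\theta-2}\,d^2\phi'.\tag{3.3}$$

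*Proof.* The rotation preserves $\psi_i\psi_i^T+\psi_{i+1}\psi_{i+1}^T$, so only $\Omega_i$ changes. By Lemma 3.1 we may assume $1\le i<n$ and keep the other frames fixed.

Put $\Psi=[\psi_i',\psi_{i+1}']$. Both $R(\phi)O_iO_{i+1}$ and $O'_iO'_{i+1}$ lie in $SO(k+2,\mathbb C)$ and send $[g_{i-1},\Psi]$ to $[g_{i+1},0,0]$. Their first $k$ columns therefore agree, and
$$R(\phi)O_iO_{i+1}=O_i'O_{i+1}'R(\phi')$$
for some $\phi'$. Lifting this identity gives (3.2).

The last two columns of either matrix form an orthonormal basis of the plane $\{(-g_{i-1}^{-1}\Psi v,\,v):v\in\mathbb C^2\}$. In the coordinate $v$, the quadratic form on this plane has matrix $J=1+\Psi^T\Omega_{i-1}^{-1}\Psi$. The first basis vectors have directions $v=(\cos\phi,-\sin\phi)^T$ and $v'=(1,0)^T$ respectively. So $\phi'$ is, up to sign and modulo $\pi$, the angle between $v$ and $v'$ for the form $J$. Moreover
$$v^TJv=y_i,\qquad v'^TJv'=y_i',\qquad\det J=y_iy_{i+1}=y'_iy'_{i+1}.$$
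It follows that
$$\sin^2\phi'=\frac{y_{i+1}}{y_i'}\sin^2\phi,\qquad\Big(\frac{d\phi'}{d\phi}\Big)^2=\frac{y_{i+1}}{y_i},$$
and substitution gives (3.3). ∎

Identity (3.3) is our Lukacs property: the outgoing angle $\phi'$ is independent of the outgoing plane, with the same law as the incoming angle. It is a bijective form of the complex star–triangle integral familiar from $SL(2,\mathbb C)$ spin chains [DKM].

### 3.3. Stationarity

Let $\mathcal Z_k(z,\theta)=\int\operatorname{tr}\varrho\,d\mu_\theta$.

**Proposition 3.3.** Suppose that $0<\mathcal Z_k(z,\cdot)<\infty$ near $\theta$. Then
$$F_k(z)=\frac1n\,\partial_\theta\log\mathcal Z_k(z,\theta).$$

*Proof.* A gate acts on a matrix-valued measure by moving $V$ with $R(\phi)$, sending $\varrho$ to $K_i\varrho K_i^\dagger$, and integrating over $\nu$. By (3.2), $K_i(\phi)\varrho K_i(\phi)^\dagger=\mathcal T'K_i(\phi')K_i(\phi')^\dagger\mathcal T'^\dagger$. By (3.3) and (1.1), the integral over $\phi'$ removes the middle factor. Since $\det R=1$, Lebesgue measure is preserved.

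Hence an odd layer sends $\varrho\,\mu_\theta$ to $\varrho\,\mu_{-\theta}$, and an even layer sends it back. Taking traces shows that $\mathcal Z_k$ is even in $\theta$.

Give the initial plane and the record the joint law
$$\mathcal Z_k^{-1}\operatorname{tr}(\mathbf K_t\varrho(V)\mathbf K_t^\dagger)\,\mu_\theta(dV)\prod\nu(d\phi).$$
This law is stationary under the shift by two layers. It is absolutely continuous with respect to the product of Lebesgue measure and $\mathbb P_++\mathbb P_-$. By Oseledets' theorem, the norm of the Plücker vector of $\psi$ therefore grows almost surely at rate $F_k(z)$.

The logarithm of this norm differs from $L=\frac1{2n}\sum_{i=1}^n\log|D_i|$ by a function of $V$. That function is stationary, so $L/t\to F_k(z)$ in probability.

An odd layer changes only the $D_i$ with $i$ odd, so it changes $\Sigma$ by $-4n$ times the change in $L$. The mean of $\Sigma$ is $2\partial_\theta\log\mathcal Z_k$ before this layer and $-2\partial_\theta\log\mathcal Z_k$ after it. The mean change in $L$ is thus $n^{-1}\partial_\theta\log\mathcal Z_k$. The same holds for even layers, and the ergodic theorem completes the proof. ∎

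## 4. The mass of the stationary measure

We express $\mathcal Z_k$ as a trace of $G$-invariant operators and diagonalize them. In this section $c$ and $c(z)$ denote positive factors that do not depend on $\theta$.

### 4.1. Transfer operators

Let $H=O(k,\mathbb C)$. Identify $X=G/H$ with the invertible symmetric matrices through $g\mapsto gg^T$. Its invariant measure is $\omega=|\det\Omega|^{-k-1}d\Omega$.

Let $\mathcal E$ be the algebra generated by the $\eta_a$, normed so that the monomials $\eta_I$ are orthonormal. For $h\in H$, let $\hat h$ lift $\operatorname{diag}(h,\det h)$, and put $\kappa(h)x=\hat hx\hat h^\dagger$. This is a representation of $H$ on $\mathcal E$ with two properties.

- A sign matrix $\epsilon$ acts by $\kappa(\epsilon)\eta_I=\prod_{j\in I}\epsilon_j\,\eta_I$.
- It preserves the indefinite Hermitian form $\operatorname{tr}(\bar xx')$, where $x\mapsto\bar x$ conjugates coefficients. This holds because $\overline{\hat h}=(\hat h^\dagger)^{-1}$. The $\eta_I$ are orthogonal for this form, with squares $\pm1$. In particular $\|\kappa(h)^{-1}\|=\|\kappa(h)\|$.

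Given $g'g'^T=gg^T+\psi\psi^T$, define $O$ as in (3.1), and put $y=(\det g'/\det g)^2$ and
$$C(g,\psi,g')\,x=|y|^{-(2k+3)/4}\operatorname{pr}(\hat Ox\hat O^\dagger).$$
Here $\operatorname{pr}$ deletes monomials containing a $\gamma$. Under a change of frames,
$$C(gh,\psi,g'h')=\kappa(h)^{-1}C(g,\psi,g')\kappa(h').$$
For $C_i=C(g_{i-1},\psi_i,g_i)$ we have
$$\operatorname{Tr}_{\mathcal E}\big(\kappa(-1)C_1\cdots C_n\big)=c(z)\sum_I(-1)^{|I|}\operatorname{tr}(\eta_I^\dagger\mathcal V\eta_I\mathcal V^\dagger)=c(z)\,2^k\operatorname{tr}\varrho.\tag{4.1}$$
Indeed, $\sum_I(-1)^{|I|}\eta_I^\dagger\mathcal V\eta_I$ is $2^k$ times the part of $\mathcal V$ containing every $\eta_a$.

A *section* is a function $\Phi:G\to\mathcal E$ with $\Phi(gh)=\kappa(h)^{-1}\Phi(g)$. Define
$$L_\pm\Phi(g)=\int|y|^{\pm\theta/2}\,C(g,\psi,g')\,\Phi(g')\,\frac{d\psi}{|\det g|^2}.$$

Let $B$ be the lower triangular subgroup, with left Haar measure $db$ and modulus $\delta(b)=\prod_j|b_{jj}|^{2(2j-k-1)}$. The set $BH$ has full measure in $G$, and we normalize $db$ to push forward to $\omega$.

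Put $\Lambda=\frac12\mathbb Z+i\mathbb R$. For $x=\frac m2+is\in\Lambda$ write $b^x=|b|^{2is}(b/|b|)^m$. For $\xi\in\Lambda^k$ write $b^\xi=\prod_jb_{jj}^{\xi_j}$, and let $I=\{j:m_j\text{ odd}\}$. Set
$$e_\xi(bh)=b^\xi\delta^{1/2}(b)\,\kappa(h)^{-1}\eta_I,\qquad e^*_\xi(bh)=b^{-\xi}\delta^{1/2}(b)\,\eta_I^*\kappa(h),$$
where $\eta_I^*$ is the dual basis covector. These are well defined because $B\cap H$ consists of the sign matrices.

**Lemma 4.1.** We have $L_\pm e_\xi=\prod_jZ_\pm(\xi_j)\,e_\xi$, where
$$Z_\pm(x)=\int_{\mathbb C}b^x\,|b|^{-3/2\pm\theta}\,\frac{d^2b}{|1-b|},\qquad Z_+(x)Z_-(x)=\pi^2\big|W(\tfrac{|m|}2+is)\big|^2.$$
The integral defining $L_\pm e_\xi(1)$ converges with $C$ replaced by $\|C\|$, when $g'$ is taken in $B$.

*Proof.* By equivariance take $g=1$ and $g'=b\in B$. The leading principal minors give
$$d_j:=b_{jj}^2=1+\frac{\psi_j^2}{d_1\cdots d_{j-1}},\qquad d\psi=\prod_j\frac{|d_j|^{k-j}\,d^2d_j}{2|d_j-1|},$$
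where $\psi_j$ now denotes a component and we have summed over its two signs.

The matrix $O$ is a product of rotations in the planes $(j,k+1)$, by angles with $\cos\phi_j=1/b_{jj}$. Changing the sign of $\psi_j$ changes that of $\phi_j$. After averaging over these signs, the $j$th rotation multiplies $\eta_I$ by
$$|\cos\tfrac{\phi_j}2|^2\pm|\sin\tfrac{\phi_j}2|^2=\frac{|b_{jj}+1|\pm|b_{jj}-1|}{2|b_{jj}|},$$
with the minus sign exactly when $j\in I$. Its norm before averaging is at most twice the expression with the plus sign.

The integral now factorizes. The substitution $b_{jj}\mapsto-b_{jj}$ combines the two terms into $Z_\pm(\xi_j)$, which converges absolutely since $\theta<\frac12$.

Inversion $b\mapsto1/b$ shows that $Z_-=\overline{Z_+}$. With $\sigma=\frac14+\frac\theta2$, the complex beta integral [GGV] gives
$$Z_+(x)=\pi\,\frac{\Gamma(\sigma+x)\,\Gamma(\frac12-\sigma+\bar x)}{\Gamma(1-\sigma+\bar x)\,\Gamma(\frac12+\sigma+x)}.$$
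This proves the last identity for $m\ge0$. For $m<0$ use $Z_+(-x)=\overline{Z_+(x)}$. ∎

### 4.2. A Parseval identity

A *kernel* is a measurable $A:G\to\operatorname{End}\mathcal E$ with $A(hgh')=\kappa(h)A(g)\kappa(h')$. It acts on sections by $A\Phi(g)=\int_XA(g^{-1}g')\Phi(g')\,\omega$. Suppose that
$$\|A\|_1:=\int_B\|A(b)\|\,\delta^{1/2}(b)\,db<\infty.$$
Then $Ae_\xi=\hat A(\xi)e_\xi$, where $\hat A(\xi)=\int_B\eta_I^*A(b)\eta_I\,b^\xi\delta^{1/2}\,db$.

Call a point of $X$ *regular* if it has distinct eigenvalues. The group $H$ acts properly on the regular set. Choose $\beta\ge0$ there with $\int_H\beta(hg)\,dh=1$, and put
$$\langle A,A'\rangle=\int_X\beta(g)\operatorname{Tr}\big(A(g)A'(g^{-1})\big)\,\omega.$$
This is an integral over $X\times X$ modulo $G$. Let $d\mathfrak m=\prod_{i<j}|\xi_i-\xi_j|^2\,d\xi$ on $\Lambda^k$.

**Proposition 4.2.** If $\|A\|_1,\|A'\|_1<\infty$ and $\hat A,\hat A'\in L^2(\mathfrak m)$, then $\langle A,A'\rangle$ converges absolutely and equals $c\int\hat A\hat A'\,d\mathfrak m$.

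We deduce this from the Gelfand–Naimark inversion formula [Kn, Ch. XI]: for $f\in C_c^\infty(G)$,
$$f(1)=c\int d\mathfrak m(\xi)\int_{U(k)}du\int_Bf(u^{-1}bu)\,b^{-\xi}\delta^{1/2}(b)\,db.\tag{4.2}$$
Averaging the group formula over $H$ is the method used for strongly tempered spaces in [SV].

*Proof.* **Step 1: a local integrability bound.** We show that $\mathsf e(bh)=\delta^{1/2}(b)\|\kappa(h)\|$ is locally integrable on $G$.

Given a point of $X$, choose a $k$-step path ending there. Take the $\psi_i$ small and linearly independent, and take the starting point in the open $B$-orbit. Near this path the endpoint map is a submersion, and $C_1\cdots C_k$ is invertible in continuous frames.

Passing from a continuous final frame $g'=bh$ to the frame $b$ multiplies this product by $\kappa(h)^{-1}$. Its norm is then at least a constant times $\|\kappa(h)\|$. Applying the convergence statement of Lemma 4.1 $k$ times proves the claim. By $B$-equivariance, $\int_{U(k)}\mathsf e(ug)\,du<\infty$ for every $g$.

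**Step 2: inversion for sections.** Let $\Phi$ be a smooth section, compactly supported on $X$. Write $\Phi(g)=\int_H\kappa(h)f(gh)\,dh$ with $f\in C_c^\infty(G,\mathcal E)$.

Apply (4.2) to $f(\,\cdot\,gh)$ and integrate against $\kappa(h)$. Write $ug=b_0h_0$, and translate $b$ by $b_0$. The result is
$$\Phi(g)=c\int d\mathfrak m\int_{U(k)}\tilde\Phi(\xi,u)\,e_\xi(ug)\,du,\qquad\tilde\Phi(\xi,u)=\int_Xe_\xi^*(ug')\Phi(g')\,\omega.\tag{4.3}$$
To justify Fubini's theorem, integrate by parts in the diagonal of $b$. This gains any power of $(1+|\xi|)^{-1}$, at the cost of right-invariant derivatives of $f$. The remaining integrals are finite by Step 1. The same argument shows that $\tilde\Phi$ decays rapidly in $\xi$, uniformly in $u$.

**Step 3: smooth kernels.** Let $A'$ be smooth and supported on a compact set of regular double cosets. Then $A'(g^{-1})=\int_H\Phi(hg)\kappa(h)\,dh$, for a matrix $\Phi$ whose columns are sections as in Step 2. Unfolding and using (4.3),
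$$\langle A,A'\rangle=\operatorname{Tr}(A\Phi)(1)=c\int\hat A(\xi)\int_{U(k)}\tilde\Phi(\xi,u)\,e_\xi(u)\,du\,d\mathfrak m.$$
The function $g\mapsto\tilde\Phi(\xi,g)e_\xi(g)$ transforms by $\delta$ under $B$. Its integral over $U(k)$ is therefore a constant times its integral over $H$. Unfolding the latter gives
$$\int_B\eta_I^*A'(b^{-1})\eta_I\,b^{-\xi}\delta^{1/2}\,db=\hat A'(\xi),$$
since $\delta^{1/2}db$ is invariant under inversion. All these integrals converge absolutely by Step 1, and in particular $\|A'\|_1<\infty$. This proves the identity for such $A'$ and every $A$ with $\|A\|_1<\infty$.

**Step 4: extension.** Let $A^\#(g)$ be the adjoint of $A(g^{-1})$ for the invariant Hermitian form. Then $\widehat{A^\#}=\overline{\hat A}$.

Every regular double coset contains a diagonal matrix $t$. The operator $A(t)$ commutes with the sign matrices, so it is diagonal in the basis $\eta_I$. Thus $\operatorname{Tr}(A(t)A^\#(t^{-1}))$ is the sum of the squared moduli of its entries. Consequently $\|A\|_2^2:=\langle A,A^\#\rangle$ is a positive definite $L^2$ norm, although the form on $\mathcal E$ is indefinite.

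By Step 3, the transform is a multiple of an isometry on the smooth kernels of that step. If $\hat A\in L^2(\mathfrak m)$, Step 3 and duality then give $\|A\|_2<\infty$. Approximate $A$ by smooth kernels in $\|\cdot\|_1$ and $\|\cdot\|_2$ simultaneously. The transforms converge uniformly, so $\|A\|_2^2=c\int|\hat A|^2d\mathfrak m$. Polarization finishes the proof. ∎

### 4.3. Proof of Theorem 1.3

Let $A$ and $A'$ be the kernels of the first and second halves of the product $L_-L_+\cdots L_-L_+$ of $n$ factors. They are functions, because $M\ge k$ makes $(\psi_1,\dots,\psi_M)\mapsto\sum\psi_i\psi_i^T$ a submersion off a null set. They have finite $\|\cdot\|_1$ by Lemma 4.1.

Write $A'_z(g)=A'(zg)$. The transform of this kernel is $\prod_jz^{-\xi_j}\hat A'(\xi)$, and $\kappa(-1)A=A_{-1}$. In $\mathcal Z_k$, use (4.1) and integrate first over the paths joining $\Omega_0$ to $\Omega_M$ and $\Omega_M$ to $z^2\Omega_0$. The integrand is nonnegative, and we obtain
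$$\mathcal Z_k(z,\theta)=c(z)\,\langle A_{-1},A'_z\rangle.$$

Since $W(x)=x^{-1}(1+O(1/x))$, the transforms $\hat A$ and $\hat A'$ lie in $L^2(\mathfrak m)$ when $k<M$. Proposition 4.2 and the expansion of the Vandermonde determinants give
$$\mathcal Z_k(z,\theta)=c(z)\det(\mathsf M_{ab})_{0\le a,b<k},\qquad\mathsf M_{ab}=\int_\Lambda(-z)^{-x}x^a\bar x^b\,\big|W(\tfrac{|m|}2+is)\big|^n\,dx.\tag{4.4}$$

For $k=M$, first average $A_{z_1}$ and $A'_{z_2}$ against nonnegative test functions of $z_1,z_2\in\mathbb C^*$. This multiplies the transforms by rapidly decaying functions of $\sum\xi_j$, which makes them square integrable. To see this, order $|\xi_1|\le\dots\le|\xi_M|$ and note that
$$|\hat A|^2\prod_{i<j}|\xi_i-\xi_j|^2\le C(1+|\xi_M|)^{-2}\prod_{j<M}(1+|\xi_j|)^{-4}.$$
Hence (4.4) holds in the sense of distributions in $z$, and so almost everywhere.

Only the entry $\mathsf M_{M-1,M-1}$ is not absolutely convergent. It is the Fourier transform of a function equal to $|x|^{-2}+O(|x|^{-3})$ at infinity. Summation by parts in $m$ shows that it is continuous near $z=1$. Its $\theta$-derivative converges absolutely.

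At $z=1$ the determinant is the Gram determinant of the form (1.2), so it equals $\mathfrak h_0\cdots\mathfrak h_{k-1}>0$. For almost every $z$, identity (4.4) holds for a countable dense set of $\theta$. Since $\mathcal Z_k$ is log-convex in $\theta$, it then holds for all $\theta$.

By Proposition 3.3, $F_k$ agrees almost everywhere near $z=1$ with the continuous function $n^{-1}\partial_\theta\log\det(\mathsf M_{ab})$. A subharmonic function is the limit of its disc averages, so equality holds at $z=1$. Subtracting the cases $k$ and $k-1$ proves the theorem. ∎

## 5. Asymptotics of the smallest exponents

Fix $j\ge0$ and put
$$a=\frac{\log n}{2\pi},\qquad c=\cos\pi\theta.$$
Constants $C$ depend only on $j$ and $\theta$, and $n$ is large. We shall compare a change in $\theta$ with a dilation of the variable in (1.2).

### 5.1. A problem in Hardy spaces

Let $\mathsf P_\pm$ be the projections of $L^2(\mathbb R)$ onto the Hardy spaces $H^2_\pm$ of the upper and lower half-planes. Inner products are conjugate-linear in the first argument. Put
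$$\mathsf D=-i\partial_s,\qquad\mathsf t=\tanh(\mathsf D/2),\qquad\mathsf m=|\mathsf t|.$$

Use the variable $w=ix$, and let $v(w)=-iW(-iw)$. This function is analytic and zero-free in the closed upper half-plane, and $v\sim1/w$. To a polynomial $P$ of degree less than $M$ attach
$$f_+=P(w)v(w)^M\in H^2_+,\qquad f_-=P(w)(-v(-w))^M\in H^2_-.$$
By the reflection formula for $\Gamma$, on the real line
$$f_+=Uf_-,\qquad U(w)=\Big(\frac{\sinh2\pi w-ic}{\sinh2\pi w+ic}\Big)^M.$$
Conversely, every pair in $H^2_+\times H^2_-$ with $f_+=Uf_-$ has this form, by Liouville's theorem. Call this space of pairs $\mathcal H$.

We have $\frac12+\sum_{m\ge1}(-1)^me^{-mt}=\frac12\tanh(t/2)$. Plancherel's theorem therefore shows that twice the form (1.2) equals
$$\mathcal N(f)=\langle f_+,\mathsf mf_+\rangle+\langle f_-,\mathsf mf_-\rangle.\tag{5.1}$$
From now on $f$ is the minimizer for degree $M-1-j$, rescaled so that $\mathcal N(f)=1$.

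On the real line $U=e^{i\Theta}$, where
$$\Theta'(s)=\frac{2\pi nc\cosh2\pi s}{c^2+\sinh^22\pi s}\asymp e^{2\pi(a-|s|)},\qquad|\Theta''|\le C\Theta'.$$
So $U$ oscillates rapidly inside $[-a,a]$, and tends to $1$ exponentially fast outside. Put $\chi(s)=\min(1,e^{a-|s|})$ and $\|u\|_\chi^2=\int\chi|u|^2$. Then $|1-U|\le C\chi$.

**Lemma 5.1.** There are a polynomial $p$ of degree at most $j$ and a function $q\in L^2$ with the following property. Set $Q=p+q$, $\tilde Q=\bar UQ$ and $\tilde q=\tilde Q-p$. Then
$$\mathsf P_+q=-\mathsf mf_+,\qquad\mathsf P_-\tilde q=\mathsf mf_-,\qquad\int\bar p\,(f_+-f_-)=1.\tag{5.2}$$

*Proof.* For $u\in\mathcal H$, the jump $u_+-u_-=(U-1)u_-$ decays exponentially, and $u_\pm$ is its Cauchy transform. So $u=O(w^{-j-2})$ exactly when the moments of the jump of orders $0,\dots,j$ vanish.

By minimality, the functional $u\mapsto\langle\mathsf mf_+,u_+\rangle+\langle\mathsf mf_-,u_-\rangle$ vanishes on such $u$. On $\mathcal H$ it therefore equals $\int\bar p(u_+-u_-)=\langle(\bar U-1)p,u_-\rangle$ for some $p$. Taking $u=f$ gives the last identity in (5.2).

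The map $u\mapsto u_+-Uu_-$ from $H^2_+\times H^2_-$ to $L^2$ is Fredholm, because $U$ is continuous and nonvanishing on the compactified line [BS]. Its kernel is $\mathcal H$. So the difference of the two functionals equals $-\langle q,u_+-Uu_-\rangle$ for some $q\in L^2$. This gives the first two identities. ∎

### 5.2. Two estimates

Write $\|p\|_a$ for the norm of $p$ in $L^2[-a,a]$.

**Lemma 5.2.** Let $p$ have degree at most $j$, let $q\in L^2$, and define $Q,\tilde Q,\tilde q$ as above. Then
$$\|Q\|_\chi\le C\big(\|\mathsf mq\|+\|\mathsf m\tilde q\|+\|p\|_a/a\big).\tag{5.3}$$
Moreover, the operator $\Pi=\mathsf t-U\mathsf t\bar U$ is nonnegative, and
$$\langle q,\mathsf tq\rangle-\langle\tilde q,\mathsf t\tilde q\rangle=\langle Q,\Pi Q\rangle+O\big(\|p\|_a\|Q\|_\chi/a\big).\tag{5.4}$$

*Proof.* For $|s|\le a$, the bounds on $\Theta'$ give $\int_{|s'-s|\le1}|U(s)-U(s')|^2ds'\ge1/C$. Also
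$$|Q(s)|\,|U(s)-U(s')|\le|Q(s)-Q(s')|+|\tilde Q(s)-\tilde Q(s')|.$$
For $|r|\le1$ we have $\|q(\cdot+r)-q\|\le C\|\mathsf mq\|$, and likewise for $\tilde q$. We also have $|p'(s)|\le Ca^{-3/2}\|p\|_a(1+|s|/a)^j$. Squaring and integrating proves (5.3) for the part $|s|\le a$. For the rest, move outwards in unit steps and use the decay of $\chi$.

The operator $\Pi$ has kernel
$$\frac{i\,(1-U(s)\bar U(s'))}{\sinh\pi(s-s')}.$$
In the variable $Y=e^{2\pi s}$, the function $U$ is a product of factors $(Y-\zeta)/(Y-\bar\zeta)$ with $\zeta=ic\pm\sqrt{1-c^2}$. For a single factor the kernel is $4c\,e(s)\overline{e(s')}$, where $e=\sqrt Y/(Y-\bar\zeta)$. Telescoping shows that $\Pi$ is a finite sum of nonnegative rank-one operators with exponentially decaying vectors. This is an instance of Kato's positive commutators [Ka].

If $p$ is a Schwartz function, expanding the left side of (5.4) gives
$$\langle Q,\Pi Q\rangle-2\operatorname{Re}\langle\mathsf tp,(1-\bar U)Q\rangle.$$
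By exponential decay this identity extends to polynomials. Finally, $\mathsf tp$ is the convolution of $p'$ with an exponentially decaying kernel, so $\|\mathsf tp\|_\chi\le C\|p\|_a/a$. ∎

### 5.3. No mass at frequencies of order one

Take $p,q$ as in Lemma 5.1.

**Proposition 5.3.** The norms $\|f_\pm\|$, $\|q\|$, $\|\tilde q\|$ and $\|p\|_a$ are bounded. For fixed $0<\varepsilon<R$, the Fourier transforms of $f_\pm$, $\mathsf P_-q$ and $\mathsf P_+\tilde q$ tend to zero in $L^2(\varepsilon\le|t|\le R)$.

*Proof.* **Bounds.** Applying (5.3) to $Q=f_+$ with $p=0$ gives $\|f_+\|_\chi\le C$. Hence $\|f_\pm\|\le\|f_+-f_-\|\le C$.

Put
$$\mathcal N_3=\sum_\pm\langle f_\pm,\mathsf m^3f_\pm\rangle\le1,\qquad\mathcal W=\langle\mathsf P_-q,\mathsf m\mathsf P_-q\rangle+\langle\mathsf P_+\tilde q,\mathsf m\mathsf P_+\tilde q\rangle.$$
By (5.2) and (5.4),
$$\mathcal N_3=\mathcal W+\langle Q,\Pi Q\rangle+O\big(\|p\|_a\|Q\|_\chi/a\big).\tag{5.5}$$
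Thus $\|\mathsf mq\|^2+\|\mathsf m\tilde q\|^2\le2+C\|p\|_a\|Q\|_\chi/a$.

Since $q-\tilde q=(1-\bar U)Q$, (5.2) also gives $\|q\|+\|\tilde q\|\le C(1+\|Q\|_\chi)$. The same bound follows for $\|p\|_a$. Inserting these estimates in (5.3) bounds $\|Q\|_\chi$, and hence all the norms.

**Weak limits.** Rescale every function by $u\mapsto\sqrt a\,u(a\,\cdot)$, and pass to a subsequence along which everything converges weakly. Mark the limits by $\infty$.

The rescaled operator $\mathsf m$ tends strongly to zero, so $\mathsf P_+q^\infty=\mathsf P_-\tilde q^\infty=0$. Outside $[-1,1]$ we have $f_+^\infty=f_-^\infty$ and $Q^\infty=\tilde Q^\infty$.

For $\varphi\in C_c^\infty(-1,1)$ put $\varphi_a=a^{-1/2}\varphi(\cdot/a)$. On its support $\Theta'\ge n^{\varepsilon'}$ for some $\varepsilon'>0$. For each fixed $R$, one integration by parts bounds the Fourier transform of $U\varphi_a$ at $t\le R$ by $O(\sqrt a/(n^{\varepsilon'}+|t|))$. So the spectrum of $U\varphi_a$ escapes to $+\infty$, and that of $\bar U\varphi_a$ to $-\infty$. The same integration by parts gives $\langle U\varphi_a,p\rangle\to0$. Therefore
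$$\langle\varphi_a,\tilde Q\rangle=\langle U\varphi_a,\mathsf P_+q\rangle+o(1)=-\langle U\varphi_a,\mathsf mf_+\rangle+o(1)=-\langle\varphi_a,f_-\rangle+o(1).$$
Thus $\tilde Q^\infty=-f_-^\infty$ on $(-1,1)$. In the same way $Q^\infty=f_+^\infty$ there.

Pass to the limit in the last identity of (5.2), and use $\langle q^\infty,f_+^\infty\rangle=\langle\tilde q^\infty,f_-^\infty\rangle=0$. We get
$$1=\int\Big(\overline{Q^\infty}f_+^\infty-\overline{\tilde Q^\infty}f_-^\infty\Big)=\int_{-1}^1\big(|Q^\infty|^2+|\tilde Q^\infty|^2\big).\tag{5.6}$$

**Saturation.** Let $u=\varphi_a+U\tilde\varphi_a$, with $\varphi,\tilde\varphi\in C_c^\infty(-1,1)$. The location of the spectra gives $\Pi u=u+o(1)$ in $L^2$. The formula for the kernel shows that $\Pi u$ is exponentially small outside $[-a,a]$. Also $\langle\varphi_a,U\tilde\varphi_a\rangle\to0$.

Since $\Pi\ge0$, we have $\langle Q,\Pi Q\rangle\ge2\operatorname{Re}\langle\Pi u,Q\rangle-\langle u,\Pi u\rangle$. The right side tends to
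$$2\operatorname{Re}\big(\langle\varphi,Q^\infty\rangle+\langle\tilde\varphi,\tilde Q^\infty\rangle\big)-\|\varphi\|^2-\|\tilde\varphi\|^2.$$
Optimizing and using (5.6) gives $\liminf\langle Q,\Pi Q\rangle\ge1$.

Now (5.5) forces $\mathcal W\to0$ and $\sum_\pm\langle f_\pm,(\mathsf m-\mathsf m^3)f_\pm\rangle=1-\mathcal N_3\to0$. This proves the last claim along a further subsequence of every subsequence, and hence in general. ∎

### 5.4. Proof of Theorem 1.4

Define
$$\alpha=Q+f_+=p+\mathsf P_-q+(1-\mathsf m)f_+,\qquad\beta=\tilde Q-f_-=p+\mathsf P_+\tilde q-(1-\mathsf m)f_-.$$
Since $1-\mathsf m=2/(1+e^{|\mathsf D|})$, both $\beta$ and $\alpha^*(w)=\overline{\alpha(\bar w)}$ extend analytically to $0<\operatorname{Im}w<1$.

On the line $w=s+i/4$, the Fourier transforms of their non-polynomial parts carry a factor at most $Ce^{-|t|/4}$. By Proposition 5.3 these transforms tend to zero in $L^1$. Hence, uniformly on that line,
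$$|\alpha^*|+|\beta|\le o(1)\,(1+|s|/a)^j.\tag{5.7}$$

Suppose that $u_\pm\in H^2_\pm$ are $O(w^{-j-2})$ and satisfy $u_+-Uu_-=\dot Uf_-$. Here $\dot U=i\dot\Theta U$, with $\dot\Theta$ real and exponentially decaying. The moments of $u_+-u_-$ of orders up to $j$ vanish, so (5.2) gives
$$2\operatorname{Re}\sum_\pm\langle\mathsf mf_\pm,u_\pm\rangle=-2\operatorname{Re}\int\bar Q\,\dot Uf_-=\operatorname{Re}\int\alpha^*\beta\,\dot U\,dw.\tag{5.8}$$
The second equality uses $U\beta=Q-f_+$. We apply (5.8) twice.

First take $u=\partial_\theta f$, with the polynomial $P$ held fixed. By minimality, the left side is $\partial_\theta\log\mathfrak h_{M-1-j}=n\lambda_j$. Since $\partial_\theta U=\frac12\tan(\pi\theta)\tanh(2\pi w)\,U'$,
$$n\lambda_j=\tfrac12\tan(\pi\theta)\,\operatorname{Re}\int\alpha^*\beta\,\tanh(2\pi w)\,U'\,dw.\tag{5.9}$$

Next take $u=wf'+(j+1)f$, for which $\dot U=wU'$. By scaling, the left side of (5.8) is
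$$(2j+1)\,\mathcal N(f)+\sum_\pm\big\langle f_\pm,\tfrac{|\mathsf D|}2\operatorname{sech}^2(\mathsf D/2)f_\pm\big\rangle.$$
The multiplier in the sum vanishes at zero and at infinity, so the sum is $o(1)$ by Proposition 5.3. Thus
$$\operatorname{Re}\int\alpha^*\beta\,w\,U'\,dw=2j+1+o(1).\tag{5.10}$$

It remains to compare the two integrals. Move both contours to $w=s+i/4$; the function $\tanh(2\pi w)U'$ has no pole on the way or on that line. There
$$U=\Big(\frac{\cosh2\pi s-c}{\cosh2\pi s+c}\Big)^M\le e^{-nc/\cosh2\pi s},\qquad|U'|\le\frac{Cn\,|\sinh2\pi s|}{\cosh^22\pi s}\,U,\qquad\tanh2\pi w=\coth2\pi s.$$
So $U'$ is concentrated within a bounded distance of $s=\pm a$, with exponential tails, and
$$\int\big|(w-a\tanh2\pi w)\,U'\big|\,(1+|s|/a)^{2j}\,ds\le C.$$
By (5.7), the integral in (5.10) equals $a$ times the integral in (5.9), up to $o(1)$. Therefore
$$n\lambda_j=\frac{(2j+1+o(1))\tan\pi\theta}{2a},$$
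which is the claim. ∎

## 6. Purification

*Proof of Theorem 1.2.* Let $s_1\ge s_2\ge\cdots$ be the singular values of $\mathbf K_t$ on $\mathcal S_+$. The eigenvalues of $\rho_t$ are proportional to $s_a^2$.

**The decay rate.** Each parity sector receives the singular values $\exp(\frac12\sum\pm x_j)$ with one fixed parity of the number of minus signs. If the largest of all lies in $\mathcal S_+$, then $s_2/s_1=e^{-x_0-x_1}$.

Otherwise $s_2/s_1=e^{x_0-x_1}$. In that case, the squared Hilbert–Schmidt norm of $\mathbf K_t$ on $\mathcal S_-$, divided by that on $\mathcal S_+$, is at least $2^{-M}e^{2x_0}$. This ratio is a nonnegative martingale under $\mathbb P_+$, so it is almost surely bounded.

In both cases $\log(s_2/s_1)=-x_0-x_1+O(1)$ almost surely. Hence
$$t^{-1}\log S(\rho_t)\to-2(\lambda_0+\lambda_1)=:-1/T_n,$$
and Theorem 1.4 gives the asymptotics of $T_n$.

**The finite-time bound.** For an operator $K$ on $\mathcal S_+$ with singular values $s_a$, put
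$$\mathcal G(K)=\frac{2\sum_{a<b}s_as_b}{\sum_as_a^2}.$$
Then $S_{1/2}(\rho_t)=\log(1+\mathcal G(\mathbf K_t))$. We show that $\mathbb E\log\mathcal G(\mathbf K_t)$ is subadditive along even times, by a gauge average in the style of Nishimori [Ni].

Split the circuit into two blocks $K$ and $K'$, each with an even number of layers. Condition on the record up to shifts $\phi\mapsto\phi+\pi$ in the two layers adjacent to the split. These shifts preserve $\nu$ and the singular values of each block. They replace $K'K$ by $K'\gamma_JK$, where $\gamma_J$ runs uniformly over the even monomials, up to sign. The conditional probability of $J$ is proportional to $\|K'\gamma_JK\|_{\mathrm{HS}}^2$.

Let $d=\dim\mathcal S_+$. For unit vectors $u,u'\in\mathcal S_+$, the average of $|\langle u',\gamma_Ju\rangle|^2$ over $J$ is $1/d$. Hence
$$\operatorname{avg}_J\|K'\gamma_JK\|_{\mathrm{HS}}^2=d^{-1}\|K'\|_{\mathrm{HS}}^2\|K\|_{\mathrm{HS}}^2.$$
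By Cauchy–Schwarz, any $2\times2$ minor of $\gamma_J$ between orthonormal pairs has average modulus at most $2/d$. Expanding $K$ and $K'$ in singular vectors gives, for the trace norm,
$$\operatorname{avg}_J\big\|\textstyle\bigwedge^2(K'\gamma_JK)\big\|_1\le2d^{-1}\big\|\bigwedge^2K'\big\|_1\big\|\bigwedge^2K\big\|_1.$$
Since $\|\bigwedge^2K\|_1=\sum_{a<b}s_as_b$, the conditional expectation of $\mathcal G(K'\gamma_JK)$ is at most $\mathcal G(K')\mathcal G(K)$. Jensen's inequality and stationarity give subadditivity.

Now $\log\mathcal G(\mathbf K_t)=\log(s_2/s_1)+O(n)$. Moreover $|\log(s_2/s_1)|\le2\sum|\operatorname{Im}\phi|$, summed over all gates, and this bound divided by $t$ is uniformly integrable. So $t^{-1}\mathbb E\log\mathcal G(\mathbf K_t)\to-1/(2T_n)$. By subadditivity,
$$\mathbb E\log\mathcal G(\mathbf K_t)\ge-\frac t{2T_n}\qquad\text{for every even }t.$$
The function $x\mapsto\log(1+e^x)$ is increasing and convex, and a last application of Jensen's inequality finishes the proof. ∎
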